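\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\DeclareRobustCommand{\qbinom}{\genfrac[]{0pt}{}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\ \framebox{}\bigskip}

\begin{document}
\title{A weighted double series and the irrationality of some Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p=1/q>1$ be an integer. Erd\H{o}s \cite{erdos} proved that the
$q$-harmonic series $h_p(1)$ is irrational, and Borwein \cite{bor1,bor2} did
the same for the $q$-logarithm $\ln_p(2)$ and for $\sum_{i\geq1}1/(cp^i-1)$
with rational $c$. Working with little $q$-Legendre polynomials, Van Assche
\cite{VA} obtained the bounds $2\pi^2/(\pi^2-2)$, $2\pi^2/(\pi^2-4)$ and
$3\pi^2/(\pi^2-3)$ for the three measures of irrationality. We give a short
proof of his three theorems. We multiply the terms of
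$\sum_{i,j\geq1}c^{-j}q^{ij}$ by a polynomial in $q^i$ and $q^j$ that vanishes
on the first rows and columns. The denominators of the resulting approximants
are found by summing geometric series, and the size of the error is that of
the first term that survives. The argument uses no orthogonality, partial
fractions, contour integrals or hypergeometric identities.
\end{abstract}

\section{Introduction}

Several classical constants have $q$-analogs that are Lambert series.
Throughout, $p>1$ is an integer, $q=1/p$, and
$(x;t)_n=(1-x)(1-xt)\cdots(1-xt^{n-1})$. We consider
\[
 L(c)=\sum_{i=1}^\infty\frac1{cp^i-1},
\]
always assuming that $c\neq0$ and that $cp^i\neq1$ for all $i\geq1$. For
$|c|>q$ this is the double series $\sum_{i,j\geq1}c^{-j}q^{ij}$. Summing first
over $i$ shows that the $q$-analogs of the harmonic series and of the logarithm
of $2$ are special values:
\[
 h_p(1)=\sum_{j=1}^\infty\frac1{p^j-1}=L(1),\qquad
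 \ln_p(2)=\sum_{j=1}^\infty\frac{(-1)^j}{p^j-1}=L(-1).
\]
The irrationality of $h_p(1)$ goes back to Erd\H{o}s \cite{erdos}. That of
$L(c)$ for rational $c$ was proved by Borwein \cite{bor1,bor2}, and also follows
from work of B\'ezivin \cite{Be}.

The measure of irrationality $r(x)$ is the infimum of the exponents $r$ for
which $|x-a/b|<b^{-r}$ has only finitely many solutions in integers $a$ and
$b>0$. We use a standard criterion to bound it.

\begin{lemma}\label{lem:crit}
Let $x$ be real and $\alpha,\beta>0$. Suppose that integers $a_n,b_n$ satisfy
\[
 |b_n|\leq p^{\alpha n^2+o(n^2)},\qquad |b_nx-a_n|=p^{-\beta n^2+o(n^2)}.
\]
Then $x$ is irrational and $r(x)\leq1+\alpha/\beta$.
\end{lemma}
\begin{proof}
Put $e_n=b_nx-a_n$, and discard the finitely many $n$ with $e_n=0$. Given a
fraction $a/b$ with $b>0$, take the least $n$ with $|be_n|\leq1/2$. Since
$b_n(bx-a)$ differs from $be_n$ by an integer, we have
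$|b_n(bx-a)|\geq|be_n|>0$. Hence $x\neq a/b$. As $b\to\infty$ we have
$n\to\infty$ and $|e_n|\leq1/(2b)<|e_{n-1}|$, so $b=p^{\beta n^2+o(n^2)}$.
Therefore $|x-a/b|\geq|e_n/b_n|\geq b^{-1-\alpha/\beta-o(1)}$, uniformly in $a$.
\end{proof}

Bundschuh and V\"a\"an\"anen \cite{BV} showed that
$r(h_p(1))\leq2\pi^2/(\pi^2-2)$, and that $r(L(c))\leq3\pi^2/(\pi^2-3)$ for
rational $c$; see also Duverney \cite{Du}. Van Assche \cite{VA} recovered both
bounds from the theory of little $q$-Legendre polynomials and added
$r(\ln_p(2))\leq2\pi^2/(\pi^2-4)$. Other proofs use $q$-WZ pairs
\cite{WZ,KY} or the partial fraction expansion of a $q$-hypergeometric term
\cite{Zu02,BZ}. More elaborate constructions have since lowered the bounds
somewhat \cite{Zu02,Zu04,MVZ}.

These proofs start from explicit special functions and must then determine the
denominators of the approximants. In the Pad\'e approach, for instance, the
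natural formula for the numerator contains large negative powers of $p$, and a
second expansion is needed to see that they cancel (see \cite[\S3]{VA} and
\cite[\S2.2]{CS}). The size of the error is a further computation.

Here we prove the three theorems of \cite{VA} from the series
\[
 \sum_{i,j}c^{-j}q^{ij}\,u(q^i)\,v(q^j),
\]
where $u$ and $v$ are polynomials with integer coefficients. A monomial weight
only translates the quadrant of summation, so by linearity the sum is a linear
form in $1$ and $L(c)$ with visible denominators. The zeros of $u$ and $v$
remove the large terms, so the sum is visibly small. We never need to compute
the coefficients of $u$ and $v$, and no power of $p$ has to be cancelled. From
outside we use only basic facts on cyclotomic polynomials and the average order
of Euler's function.

The model for this argument is Beukers' proof for $\zeta(2)$ \cite{Beu}, in
which a double integral is evaluated on monomials and then given a polynomial
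weight. The approximants themselves are not new. Section~\ref{sec:leg} shows
that they are exactly those of \cite{VA}, which are in turn a shift of those in
\cite{bor2,WZ}. The closest earlier formula is \cite[Lemma~2]{BZ}, restated in
\cite[\S3]{Zu16}. Up to normalization and a shift of index, it contains the
expressions for $A_n$ and $B_n$ in Lemma~\ref{lem:form} below, written with
Gaussian binomial coefficients. The unweighted double series also appears in
\cite{Zu16}, and the use of cyclotomic denominators is taken from \cite{BV,VA}.
Our contribution is the derivation from the weighted double series, which to
our knowledge is new.

\section{The weighted double series}

Fix $n\geq1$ and put
\[
 u(x)=(x;p)_n=\sum_{k=0}^nu_kx^k,\qquad
 v(y)=(py;p)_n=\sum_{\ell=0}^nv_\ell\,y^\ell .
\]
The coefficients $u_k,v_\ell$ are integers. We need the values of $u$ and $v$ at
powers of $q$ and at powers of $p$.

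First, $u(q^i)=0$ for $0\leq i<n$ and $v(q^j)=0$ for $1\leq j\leq n$. Beyond
these zeros,
\begin{equation}\label{eq:gamma}
 \gamma\leq u(q^i)\leq1\quad(i\geq n),\qquad
 \gamma\leq v(q^j)\leq1\quad(j>n),
\end{equation}
where $\gamma=\prod_{m\geq1}(1-q^m)>0$.

Second, $(p^m;p)_n$ is a multiple of $(p;p)_n=v(1)$ for every $m\geq0$. This is
the familiar integrality of Gaussian binomial coefficients. It follows by
induction on $n$ and $m$ from $(1;p)_n=0$ and
\[
 (p^{m+1};p)_n=(p^m;p)_n+p^m(1-p^n)(p^{m+1};p)_{n-1}.
\]
Thus
\begin{equation}\label{eq:UV}
 U_m=\frac{u(p^m)}{v(1)}\in\mathbb Z,\qquad
 V_m=\frac{v(p^m)}{v(1)}\in\mathbb Z\qquad(m\geq0),
\end{equation}
and $U_0=0$.

When $|c|p^n>1$, which holds for all $n$ if $c=\pm1$ and for all large $n$ in
general, we define the absolutely convergent series
\begin{equation}\label{eq:S}
 S_n=\sum_{i\geq n}\ \sum_{j>n}c^{-j}q^{ij}\,u(q^i)\,v(q^j).
\end{equation}

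\begin{lemma}\label{lem:form}
We have $S_n=v(1)\bigl(B_nL(c)-A_n\bigr)$, where
\begin{equation}\label{eq:AB}
 B_n=\sum_{k=0}^nu_kV_kc^k,\qquad
 A_n=\sum_{1\leq j\leq k\leq n}\frac{u_kV_kc^{k-j}}{p^j-1}
    +\sum_{1\leq i<\ell\leq n}\frac{v_\ell U_{\ell-i}}{cp^i-1}.
\end{equation}
\end{lemma}
\begin{proof}
Because of the zeros of $v$, the sum over $j$ may start at $j=1$. It then equals
$u(q^i)\sum_\ell v_\ell/(cp^{i+\ell}-1)$. Because of the zeros of $u$, the sum
of these quantities may start at $i=1$. So
\[
 S_n=\sum_{k,\ell=0}^nu_kv_\ell\,T(k,\ell),\qquad
 T(k,\ell)=\sum_{i=1}^\infty\frac{q^{ki}}{cp^{i+\ell}-1}.
\]
Termwise subtraction gives
$cT(k-1,0)-T(k,0)=\sum_{i\geq1}q^{ki}=1/(p^k-1)$ for $k\geq1$. Together with
$T(0,0)=L(c)$ this determines $T(k,0)$. Shifting $i$ by $\ell$ then gives
\begin{equation}\label{eq:T}
 T(k,\ell)=p^{k\ell}\Bigl(c^kL(c)-\sum_{j=1}^k\frac{c^{k-j}}{p^j-1}\Bigr)
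   -\sum_{i=1}^\ell\frac{p^{k(\ell-i)}}{cp^i-1}.
\end{equation}
Multiply by $u_kv_\ell$ and add. In the first part use
$\sum_\ell v_\ell p^{k\ell}=v(1)V_k$, and in the second use
$\sum_ku_kp^{k(\ell-i)}=v(1)U_{\ell-i}$. The terms with $i=\ell$ vanish since
$U_0=0$.
\end{proof}

\begin{lemma}\label{lem:size}
For fixed $c$ and $n\to\infty$,
\[
 |B_nL(c)-A_n|=p^{-3n^2/2+O(n)},\qquad |B_n|\leq p^{3n^2/2+O(n)}.
\]
\end{lemma}
\begin{proof}
Let $\sigma_n$ be the term of (\ref{eq:S}) with $(i,j)=(n,n+1)$. By
(\ref{eq:gamma}), $|\sigma_n|=p^{-n^2+O(n)}$. For $(i,j)=(n+s,n+1+t)$ we have
$ij\geq n(n+1)+ns+nt$, so this term has absolute value at most
$\gamma^{-2}|\sigma_n|\,(q^n)^s(q^n/|c|)^t$. Summing over $(s,t)\neq(0,0)$ gives
$S_n=\sigma_n(1+O(q^n))$. Since $|v(1)|=p^{n^2/2+O(n)}$, the first estimate
follows from Lemma~\ref{lem:form}. The second follows from
\[
 \sum_{k=0}^n|u_k|=u(-1)\leq2^np^{n(n-1)/2},\qquad
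 0<V_k=\prod_{m=1}^n\frac{p^{k+m}-1}{p^m-1}\leq(2p^n)^n
\]
for $0\leq k\leq n$.
\end{proof}

It remains to clear the denominators shown in (\ref{eq:AB}). Let $c$ be
rational. Suppose that $|D_n|=p^{\delta n^2+o(n^2)}$ with $0\leq\delta<3/2$, and
that $a_n=D_nA_n$ and $b_n=D_nB_n$ are integers. By Lemma~\ref{lem:size} we may
apply Lemma~\ref{lem:crit} with $\alpha=3/2+\delta$ and $\beta=3/2-\delta$. So
$L(c)$ is irrational and
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}|b_nL(c)-a_n|^{1/n^2}=p^{\delta-3/2},\qquad
 r(L(c))\leq\frac6{3-2\delta}.
\end{equation}
The three theorems correspond to three choices of $D_n$.

\section{The $q$-harmonic series}

For $c=1$ every denominator in (\ref{eq:AB}) has the form $p^j-1$ with
$j\leq n$. Let $\Phi_k\in\mathbb Z[x]$ be the $k$th cyclotomic polynomial. Since
$p^j-1=\prod_{k\mid j}\Phi_k(p)$, all these denominators divide
\[
 d_n(p)=\prod_{k=1}^n\Phi_k(p).
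\]
The growth of $d_n(p)$ is well known (see \cite[Lemma~2]{VA}, where it is traced
to Gel'fond), and takes only a few lines to prove.

\begin{lemma}\label{lem:dn}
For every integer $p>1$ we have $d_n(p)=p^{3n^2/\pi^2+o(n^2)}$.
\end{lemma}
\begin{proof}
M\"obius inversion gives
$\Phi_k(p)=p^{\varphi(k)}\prod_{d\mid k}(1-q^d)^{\mu(k/d)}$, and the last product
lies between $\gamma$ and $1/\gamma$. Now apply Mertens' formula
$\sum_{k\leq n}\varphi(k)=3n^2/\pi^2+O(n\log n)$ \cite[Theorem~330]{HW}.
\end{proof}

\begin{theorem}\label{thm1}
Let $p>1$ be an integer, take $c=1$, and put $a_n=d_n(p)A_n$ and
$b_n=d_n(p)B_n$. For all $n\geq1$ these are integers with $(-1)^nb_n>0$ and
$(-1)^n(b_nh_p(1)-a_n)>0$, and
\[
 \lim_{n\to\infty}|b_nh_p(1)-a_n|^{1/n^2}=p^{-\frac{3(\pi^2-2)}{2\pi^2}}.
\]
The number $h_p(1)$ is irrational and
$r(h_p(1))\leq\frac{2\pi^2}{\pi^2-2}=2.50828\ldots$
\end{theorem}
\begin{proof}
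Everything except the signs is (\ref{eq:main}) with $\delta=3/\pi^2$. The error
has sign $(-1)^n$ because all terms of $S_n$ are positive and $v(1)$ has sign
$(-1)^n$.

For the sign of $b_n$, note that $(-1)^ku_k$ is the sum of all products of $k$ of
the numbers $1,p,\ldots,p^{n-1}$. For $k<n$, each such product is at most some
product of $k+1$ of them obtained by adjoining a factor, and each longer product
arises in at most $n$ ways. Hence $|u_k|\leq n|u_{k+1}|$. On the other hand
\[
 \frac{V_{k+1}}{V_k}=\frac{p^{k+n+1}-1}{p^{k+1}-1}>p^n>n .
\]
So the terms of the alternating sum $B_n=\sum_ku_kV_k$ increase strictly in
absolute value, and $B_n$ has the sign $(-1)^n$ of its last term.
\end{proof}

This is the bound of \cite{BV} and \cite[Theorem~1]{VA}. For irrationality alone,
neither (\ref{eq:UV}) nor Lemma~\ref{lem:dn} is needed. By (\ref{eq:T}), the
nonzero number $(p;p)_nS_n$ lies in $\mathbb Z\,h_p(1)+\mathbb Z$, and by
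(\ref{eq:S}) it is $O(q^{n(n+1)/2})$.

\section{The $q$-logarithm of 2}

For $c=-1$ the denominators in (\ref{eq:AB}) are, up to sign, of the form
$p^j\pm1$ with $j\leq n$. Each divides $p^{2j}-1$, and hence divides $d_n(p^2)$.

\begin{theorem}\label{thm2}
Let $p>1$ be an integer, take $c=-1$, and put $a_n=d_n(p^2)A_n$ and
$b_n=d_n(p^2)B_n$. For all $n\geq1$ these are integers with $b_n>0$ and
$b_n\ln_p(2)-a_n<0$, and
\[
 \lim_{n\to\infty}|b_n\ln_p(2)-a_n|^{1/n^2}=p^{-\frac{3(\pi^2-4)}{2\pi^2}}.
\]
The number $\ln_p(2)$ is irrational and
$r(\ln_p(2))\leq\frac{2\pi^2}{\pi^2-4}=3.36295\ldots$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dn} for $p^2$, we can use (\ref{eq:main}) with
$\delta=6/\pi^2$. Only the signs remain. All terms of $B_n=\sum_k(-1)^ku_kV_k$
are positive. For fixed $i\geq n$, the sum over $j$ in (\ref{eq:S}) is
alternating, and consecutive terms have absolute ratio
\[
 q^i\,\frac{1-q^j}{1-q^{j-n}}<\frac q{1-q}\leq1 .
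\]
So $S_n$ has sign $(-1)^{n+1}$, and $S_n/v(1)<0$.
\end{proof}

This is the bound of \cite[Theorem~2]{VA}.

\section{Extension to rational $c$}

For $c=a/b$, with integers $a\neq0$ and $b>0$, all denominators in
(\ref{eq:AB}) are cleared by the nonzero integer
\begin{equation}\label{eq:Dn}
 D_n=b^n\,d_n(p)\prod_{i=1}^{n-1}(b-ap^i).
\end{equation}

\begin{theorem}\label{thm3}
Let $p>1$ be an integer and let $c=a/b$ be a nonzero rational number with
$cp^i\neq1$ for all $i\geq1$. With $D_n$ as in (\ref{eq:Dn}), the numbers
$a_n=D_nA_n$ and $b_n=D_nB_n$ are integers, and
\[
 \lim_{n\to\infty}|b_nL(c)-a_n|^{1/n^2}=p^{-\frac{\pi^2-3}{\pi^2}}.
\]
The number $L(c)$ is irrational and
$r(L(c))\leq\frac{3\pi^2}{\pi^2-3}=4.3101\ldots$
\end{theorem}
\begin{proof}
The product over $i$ in (\ref{eq:Dn}) has absolute value $p^{n^2/2+O(n)}$, so
(\ref{eq:main}) applies with $\delta=3/\pi^2+1/2$.
\end{proof}

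This is the bound of \cite{BV} and \cite[Theorem~3]{VA}. The multiplier in
\cite{VA} is $b^{2n}d_n(p)(c;p)_n=(b-a)D_n$. The constant factor $b-a$ changes
none of the conclusions when $c\neq1$, and we omit it because it vanishes when
$c=1$.

\section{Connection with little $q$-Legendre polynomials}\label{sec:leg}

The proofs are now complete. For comparison with \cite{VA}, we check that our
integers $a_n,b_n$ are the ones named in the theorems there. With
$\qbinom nk_p=(p;p)_n/((p;p)_k(p;p)_{n-k})$, that paper uses the polynomials
\begin{align*}
 P_n(z)&=\sum_{k=0}^n\qbinom nk_p\qbinom{n+k}k_p\,p^{-kn+k(k-1)/2}(-z)^k,\\
 Q_n(z)&=\sum_{m=0}^\infty q^m\,\frac{P_n(z)-P_n(q^m)}{z-q^m}.
\end{align*}
It obtains $b_n$ and $a_n$ by applying the multipliers discussed above to
\[
 B_n^*=P_n(cp^n),\qquad
 A_n^*=Q_n(cp^n)+B_n^*\sum_{i=1}^{n-1}\frac1{cp^i-1}.
\]
So we must show that $B_n=B_n^*$ and $A_n=A_n^*$.

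The finite $q$-binomial theorem \cite[Chapter~1]{GR} states that
$u_k=(-1)^kp^{k(k-1)/2}\qbinom nk_p$, and $V_k=\qbinom{n+k}k_p$ by definition.
Hence $B_n=B_n^*$.

Next, regard $c$ as a complex variable in the region $|c|>q^n$. Since
$\sum_{m\geq0}q^m/(cp^n-q^m)=\sum_{i\geq n}1/(cp^i-1)$, the definition of $Q_n$
gives
\[
 B_nL(c)-A_n^*=\sum_{m=0}^\infty\frac{q^mP_n(q^m)}{cp^n-q^m}.
\]
The right side is holomorphic in the region and tends to $0$ as $c\to\infty$.
By (\ref{eq:S}), the same is true of $S_n/v(1)=B_nL(c)-A_n$, and therefore of
$A_n-A_n^*$. But $A_n-A_n^*$ is a rational function of $c$ whose finite poles
can only be among $q,\ldots,q^{n-1}$, and these points lie in the region. It is
thus a polynomial that vanishes at infinity, and $A_n=A_n^*$.

\end{document}
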